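\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}
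\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Fractionally Calabi--Yau algebras of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G60, 16E35, 16E40}

\begin{abstract}
We prove that a connected algebra of finite global dimension over an algebraically closed field of characteristic zero is twisted fractionally Calabi--Yau of dimension one if and only if it is derived equivalent to a tubular canonical algebra. In every characteristic, we prove that a twisted fractionally Calabi--Yau algebra of finite global dimension has a wild trivial extension unless it is of Dynkin or tubular type. Thus, in characteristic zero, the trivial extension is representation-finite, tame or wild according as the Calabi--Yau dimension is less than, equal to or greater than one. The proof constructs a $t$-structure that is invariant under the Auslander--Reiten translation, and uses a derived analogue of Lenzing's theorem on traces of nilpotent elements. As an application we determine the algebras for which some replicated algebra $A^{(i)}$ is a higher Auslander algebra of global dimension at most $2i+1$.
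\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Calabi--Yau dimension one and tubular algebras}
Let $k$ be an algebraically closed field. Throughout, $A$ is a basic connected finite dimensional $k$-algebra of finite global dimension, and $D=\Hom_k(-,k)$. The category $\Db(\mod A)$ has the Serre functor $\nu=-\Lotimes_ADA$ and the Auslander--Reiten translation $\tau=\nu[-1]$.

\begin{definition}[\cite{HI}]
Let $\ell\ge1$ and $m$ be integers. The algebra $A$ is \emph{twisted $(m,\ell)$-Calabi--Yau} if the $\ell$-th derived tensor power of the bimodule $DA$ is isomorphic to $A_\phi[m]$ for an automorphism $\phi$ of $A$. We then call $A$ \emph{twisted fractionally Calabi--Yau of dimension $m/\ell$}. The word ``twisted'' is dropped if $\phi$ can be taken to be the identity.
\end{definition}

Chan, Iyama and Marczinzik \cite{CIM} identified these algebras with the stable higher Auslander algebras of higher representation-finite algebras. They are also the algebras whose trivial extension $T(A)=A\ltimes DA$ is twisted periodic \cite{CDIM}. Neither description gives a list, and \cite{CIM} stresses how little is known about their classification.

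Two families are classical. We say that $A$ is of \emph{Dynkin type}, respectively \emph{tubular type}, if it is derived equivalent to the path algebra of a Dynkin quiver, respectively to a canonical algebra with weights
\[(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).\]
Algebras of Dynkin type are fractionally Calabi--Yau of dimension $1-2/h$, where $h$ is the Coxeter number \cite{MY}. Those of tubular type are fractionally Calabi--Yau of dimension $1$ \cite{GL}. Our main result says that nothing else occurs in dimension one.

\begin{theorem}[Corollary \ref{cor:trichotomy}]\label{thm:intro1}
If $\operatorname{char}k=0$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is twisted fractionally Calabi--Yau of dimension $1$.
\item $A$ is fractionally Calabi--Yau of dimension $1$.
\item $A$ is of tubular type.
\end{enumerate}
In particular, such an algebra has $6$, $8$, $9$ or $10$ simple modules.
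\end{theorem}

The closest earlier results assume extra structure on the derived category. Van Roosmalen \cite{vR1} classified the fractionally Calabi--Yau categories that have a hereditary heart. Kikuta, Ouchi and Takahashi \cite{KOT} classified categories of Serre dimension less than one that carry a stability condition of Gepner type. Theorem \ref{thm:intro1} has no such hypothesis, and it puts no restriction on the quiver of $A$, on its representation type or on the size of its global dimension. Our work consists in producing a hereditary heart. We use a later theorem of van Roosmalen \cite{vR2} to recognise the categories that appear.

\subsection{Calabi--Yau dimension and representation type}
Theorem \ref{thm:intro1} is part of a statement about representation type, most of which is independent of the characteristic.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro2}
Let $A$ be twisted $(m,\ell)$-Calabi--Yau. The following conditions are equivalent.
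\begin{enumerate}[\rm(1)]
\item $T(A)$ is not wild.
\item $A$ is of Dynkin type or of tubular type.
\end{enumerate}
If $\operatorname{char}k=0$, they are also equivalent to $m\le\ell$.
\end{theorem}

So in characteristic zero the Calabi--Yau dimension determines the representation type:
\[
\begin{array}{c|c|c}
m/\ell& A& T(A)\\ \hline
<1&\text{Dynkin type}&\text{representation-finite}\\
=1&\text{tubular type}&\text{tame, representation-infinite}\\
>1&\text{neither}&\text{wild}
\end{array}
\]
Periodic algebras of polynomial growth were determined in \cite{BES}. Beyond polynomial growth there are many tame periodic symmetric algebras, such as the weighted surface algebras of \cite{ES}. Theorem \ref{thm:intro2} shows that no algebra of non-polynomial growth among them is the trivial extension of an algebra of finite global dimension.

Recall that the replicated algebra $A^{(i)}$ is the matrix algebra of size $i+1$ with $A$ on the diagonal and $DA$ directly below it. Assem and Iwanaga \cite{AI} determined when $A^{(1)}$ is an Auslander algebra. Combining our results with \cite{CIM} gives the following.

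\begin{corollary}[Corollary \ref{cor:replicated}]
Assume that $\operatorname{char}k=0$.
\begin{enumerate}[\rm(1)]
\item $A$ is of Dynkin type if and only if, for some $i\ge1$, $A^{(i)}$ is a higher Auslander algebra of global dimension at most $2i$.
\item $A$ is of tubular type if and only if, for some $i\ge1$, $A^{(i)}$ is a higher Auslander algebra of global dimension $2i+1$.
\end{enumerate}
\end{corollary}

The proof has two independent halves. They meet in the condition that almost all indecomposable complexes of any given size are fixed by $\tau$. For modules over tame algebras, this property is a theorem of Crawley-Boevey \cite{CB}.

The first half shows that this condition forces Dynkin or tubular type. The $\tau$-translates of the standard aisle generate a $\tau$-stable subcategory, but there is no reason for it to be an aisle. We confine the obstruction to the subcategory orthogonal to all modules fixed by $\tau$. Its heart contains no one-parameter families, which allows us to tilt it and to show by induction that it is a sum of tubes. We then construct an invariant $t$-structure modulo these tubes and lift it.

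The second half derives the condition from $m\le\ell$. We show that a nilpotent map $X\to\tau X$ pairs to zero with the Kodaira--Spencer class of any family through $X$, at its generic point. The models for this statement are Lenzing's theorem on traces of nilpotent elements \cite{Le} and Laumon's theorem on the global nilpotent cone \cite{La}. The proof goes by reduction modulo $p$, following Mathew's approach \cite{Ma} to Kaledin's degeneration theorem \cite{Ka}. Hochschild homology of cyclic powers of a bimodule was studied in this spirit in \cite{LT,Law}.

Section \ref{sec:prelim} collects facts on $t$-structures and tubes. Sections \ref{sec:homogeneous} and \ref{sec:trace} contain the two halves of the proof. We combine them in Section \ref{sec:main} and end with examples in Section \ref{sec:examples}.

\section{Preliminaries on $t$-structures and tubes}\label{sec:prelim}

Put $\cD=\Db(\mod A)$. Subcategories are full and closed under isomorphisms. Serre duality reads
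\begin{equation}\label{eq:serre}
\Hom(X,Y[i])\cong D\Hom(Y,\tau X[1-i]).
\end{equation}
An object $X$ is \emph{homogeneous} if $\tau X\cong X$. A subcategory $\cB$ is \emph{$\tau$-stable} if $\tau\cB=\cB$. If $A$ is twisted $(m,\ell)$-Calabi--Yau and $X\ne0$, then comparing the degrees in which $\nu^{a\ell}X$ has cohomology gives
\begin{equation}\label{eq:drift}
\nu^aX\cong X[b]\quad\Longrightarrow\quad am=b\ell.
\end{equation}

Let $\cB\subseteq\cD$ be a thick subcategory with a bounded $t$-structure $(\cB^{\le0},\cB^{\ge0})$, not necessarily the standard one. We write $\cH$ for its heart, $t_{\le i}$ and $t_{\ge i}$ for its truncations, and $H^i$ for its cohomology. We speak of a \emph{length heart} if all objects of $\cH$ have finite length; infinitely many simple objects are allowed. In a length heart, any subcategory $\cT$ closed under quotients and extensions is part of a torsion pair $(\cT,\cT^\perp)$. The \emph{tilt at $\cT$} \cite{HRS1} is the bounded $t$-structure with aisle $\{Y\in\cB^{\le1}\mid H^1Y\in\cT\}$. Its heart $\cH_\cT$ consists of the extensions of objects of $\cT[-1]$ by objects of $\cT^\perp$.

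If a thick subcategory $\cN\subseteq\cB$ is closed under truncations, it inherits a bounded $t$-structure. The heart $\cH\cap\cN$ is closed under kernels, cokernels and extensions in $\cH$.

\begin{lemma}\label{lem:descent}
Let $\cH$ be a length heart of $\cB$, let $\cN\subseteq\cB$ be thick and closed under truncations, and put $\cH_0=\cH\cap\cN$. Let $\cT\supseteq\cH_0$ be a torsion class with the following property.
\begin{enumerate}
\item[$(\dagger)$] If $Z$ is simple in $\cH_0$, $0\ne K\in\cT$ and $f\colon K\to Z$ has kernel in $\cT^\perp$, then $f$ is an isomorphism.
\end{enumerate}
Then the image of the tilt at $\cT$ is a bounded $t$-structure on $\cB/\cN$. The torsion class generated by $\cH_0$ satisfies $(\dagger)$.
\end{lemma}

\begin{proof}
A subobject of $Z[-1]$ in $\cH_\cT$ is given by a map $K\to Z$ with $K\in\cT$ and kernel in $\cT^\perp$. So $(\dagger)$ says that $Z[-1]$ is simple, and $\cH_0[-1]$ is a Serre subcategory of $\cH_\cT$. For the tilted $t$-structure, $\cN$ consists of the objects with cohomology in this subcategory. Consider a fraction $Y\leftarrow Y''\to Y'$ with $Y$ in tilted degrees $\le0$ and $Y'$ in tilted degrees $\ge1$. The positive cohomology of $Y''$ lies in the Serre subcategory, so we may replace $Y''$ by its truncation to degrees $\le0$. Hence the fraction is zero. The other axioms are inherited.

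Now let $\cT$ be generated by $\cH_0$, and let $f$ be as in $(\dagger)$. There is a non-zero map $g\colon Z'\to K$ with $Z'$ simple in $\cH_0$. It does not factor through $\ker f$, so $fg$ is an isomorphism. Thus $\ker f$ is a summand of $K$ and lies in $\cT\cap\cT^\perp=0$.
\end{proof}

A subcategory $\cR\subseteq\cD$ is a \emph{tube} if $\thick\cR$ is $\tau$-stable and there is a triangle equivalence from $\thick\cR$ to the bounded derived category of nilpotent representations of an oriented cycle which identifies $\cR$ with the standard heart. A \emph{sum of tubes} is an orthogonal direct sum $\bigoplus_x\thick\cR_x$, where the family of tubes $\cR_x$ may be empty or infinite.

\begin{theorem}[{\cite[Theorem 1.1]{vR2}}]\label{thm:vR}
Let $\cA$ be a non-zero indecomposable Ext-finite hereditary abelian $k$-category with Serre duality. Assume that $K_0(\cA)$ modulo the radical of the Euler form is free of finite rank. Then $\cA$ is derived equivalent to the nilpotent representations of an oriented cycle, to the representations of a finite acyclic quiver, or to the coherent modules over a hereditary order on a smooth projective curve.
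\end{theorem}

\begin{proposition}\label{prop:hereditary}
Let $A$ be twisted $(\ell,\ell)$-Calabi--Yau and not of tubular type. Let $\cB\subseteq\cD$ be a thick subcategory with a bounded $t$-structure whose heart $\cA$ is $\tau$-stable. Then $\cB$ is a sum of tubes.
\end{proposition}

\begin{proof}
By \eqref{eq:serre} we have $\Hom(\cA,\cA[i])=0$ for $i\ge2$. So $\cA$ is hereditary and the realisation functor $\Db(\cA)\to\cB$ is an equivalence. The Euler form of $\cA$ factors through the finitely generated group $K_0(\cD)$. Hence Theorem \ref{thm:vR} applies to every block $\cB'$ of $\cB$, and these blocks are $\tau$-stable.

Suppose that $\cB'$ is of the second or third kind. Such categories are saturated (see \cite{BK} and \cite[Chapter V]{RV}), so $\cB'$ is admissible in $\cD$. Its left and right orthogonals agree by \eqref{eq:serre}. As $A$ is connected, $\cB'=\cD$. Now $\tau^\ell$ permutes the simple $A$-modules, so $\tau$ has finite order on $K_0(\cD)$. In the case of a quiver this forces Dynkin type, which contradicts \eqref{eq:drift}. In the case of an order, the curve is $\mathbb{P}^1$ because $K_0(\cD)$ is finitely generated. So we have a weighted projective line, and its dualising sheaf has degree zero because $\tau$ has finite order on $K_0(\cD)$. By \cite{GL}, $A$ is of tubular type, a contradiction.
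\end{proof}

Let $\cR$ be a tube. Its almost split sequences give Auslander--Reiten triangles of $\cD$, since $\thick\cR$ is stable under $\nu$. Suppose that $Y$ has no non-zero summand in $\thick\cR$. Then all functors $\Hom(Y[i],-)$ and $\Hom(-,Y[i])$ send these sequences to short exact sequences. By induction on the length, their dimensions are additive over composition factors in $\cR$. Therefore
\begin{equation}\label{eq:exact}
\Hom(Y[i],-)\ \text{ and }\ \Hom(-,Y[i])\ \text{ are exact on }\cR\text{ for all }i.
\end{equation}
For an arbitrary $Y\in\cD$ define
\[\Delta_\cR(Y)=\{i\in\Z\mid\dim\Hom(Y,Z[i])\text{ is unbounded on indecomposable }Z\in\cR\}.\]
This set is empty for $Y\in\thick\cR$. For $Y$ as in \eqref{eq:exact}, it consists of the $i$ with $\Hom(Y,\cR[i])\ne0$. We have $\Delta_\cR(\tau Y)=\Delta_\cR(Y)$ and $\Delta_\cR(Y[1])=\Delta_\cR(Y)+1$. A triangle $Y'\to Y\to Y''\to Y'[1]$ gives $\Delta_\cR(Y)\subseteq\Delta_\cR(Y')\cup\Delta_\cR(Y'')$.

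\begin{lemma}\label{lem:degree}
Let $\cB\subseteq\cD$ be thick, let $\cN\subseteq\cB$ be a sum of tubes, and let $\cR$ be one of these tubes. For $Y\in\cB$, the set $\Delta_\cR(Y)$ depends only on the isomorphism class of $Y$ in $\cB/\cN$. If $a\in\Delta_\cR(Y)$ and $a'\in\Delta_\cR(Y')$, then
\[\Hom_{\cB/\cN}(Y,Y'[a-a'])\ne0.\]
\end{lemma}

\begin{proof}
The first claim holds because $\Delta_\cR$ is empty on $\cN$. For the second we may assume that $a=a'=0$ and that $Y,Y'$ have no non-zero summands in $\cN$.

By \eqref{eq:serre} there is a non-zero map $S\to Y'[1]$ with $S$ simple in $\cR$. By \eqref{eq:exact} it extends to a map $f\colon Z\to Y'[1]$ for every indecomposable $Z\in\cR$ with socle $S$. Choose $Z$ so long that $\dim\Hom(Y,Z)>\dim\Hom(Y,Y'[1])$, and form a triangle
\[Y'\to Y''\xrightarrow{\pi}Z\xrightarrow{f}Y'[1].\]
Some non-zero map $Y\to Z$ is killed by $f$, so there is $g\colon Y\to Y''$ with $\pi g\ne0$. Since $Y''\cong Y'$ in $\cB/\cN$, it suffices to show that $g$ does not factor through an object of $\cN$.

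Suppose that it does. Then $\pi vu\ne0$ for some $u\colon Y\to W[i]$ and $v\colon W[i]\to Y''$ with $W\in\cR$ and $i\in\{0,-1\}$. If $i=-1$, composition with $\pi v\in\Ext^1_\cR(W,Z)$ is a connecting map for $\Hom(Y,-)$, and it vanishes by \eqref{eq:exact}. If $i=0$, the image of $\pi v$ contains $S$, so $f$ is non-zero on this image. Then $f\pi v\ne0$ by \eqref{eq:exact}, whereas $f\pi=0$.
\end{proof}

\section{Generically homogeneous algebras}\label{sec:homogeneous}

In this section the characteristic of $k$ is arbitrary.

\begin{definition}
A class of objects of $\cD$ is \emph{bounded} if there is an $N$ such that the ordinary cohomology of each member has total dimension at most $N$ and lies in degrees $[-N,N]$. We call $A$ \emph{generically homogeneous} if every bounded class contains, up to isomorphism, only finitely many indecomposable objects that are not homogeneous.
\end{definition}

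\begin{theorem}\label{thm:homogeneous}
If $A$ is twisted fractionally Calabi--Yau and generically homogeneous, then $A$ is of Dynkin type or of tubular type.
\end{theorem}

\subsection{Tilting a heart without families}
We call a length heart \emph{discrete} if every Serre subcategory generated by finitely many simple objects has only finitely many indecomposables of each length, up to isomorphism. A \emph{brick} is an object with endomorphism algebra $k$.

\begin{lemma}\label{lem:bricks}
Let $\cS$ be a Serre subcategory of a discrete length heart, generated by finitely many simple objects. Then the objects of $\cS$ of Loewy length at most $N$ form the module category of a representation-finite algebra $\Lambda_N$. For large $N$, this category contains all bricks of $\cS$.
\end{lemma}

\begin{proof}
By \cite{Ga}, $\cS$ is the category of finite dimensional left modules over a basic pseudocompact algebra $\Lambda=\varprojlim\Lambda_N$. The algebras $\Lambda_N$ are finite dimensional because the spaces $\Ext^1$ are. They are representation-finite by the second Brauer--Thrall theorem \cite{Ba,Bo}.

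Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents. Put $\Lambda_{ij}=e_i\Lambda e_j$ and $R_i=\Lambda_{ii}$. Representation-finite algebras are distributive \cite{Ja}. Applying Kupisch's description of distributive algebras \cite{Ku} to all $\Lambda_N$, we find that each $R_i$ is a quotient of $k[[x]]$, and that each $\Lambda_{ij}$ is cyclic as a left $R_i$-module or as a right $R_j$-module.

Suppose that $i\ne j$ and that $\Lambda_{ij}$ is infinite dimensional. By symmetry we may assume $\Lambda_{ij}=R_ia$. Then $R_i=k[[x]]$, the module $R_ia$ is free, and $ay=\alpha_{ij}(y)a$ defines a homomorphism $\alpha_{ij}\colon R_j\to R_i$.

We claim that $\Lambda_{ij}\Lambda_{ji}\ne0$. Otherwise every inclusion $V_j\subseteq V_i$ of $k[x]/(x^6)$-modules defines a module over $(e_i+e_j)\Lambda(e_i+e_j)$, where $a$ acts as the inclusion, $R_j$ acts through $\alpha_{ij}$, and $\Lambda_{ji}$ acts as zero. Non-isomorphic inclusions give non-isomorphic modules. There are infinitely many such inclusions of one dimension \cite{RS}. This contradicts the fact that the corners of the algebras $\Lambda_N$ are representation-finite.

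So $ab\ne0$ for some $b\in\Lambda_{ji}$. Since $\alpha_{ij}(bra)=abr$ for $r\in R_i$, the space $\Lambda_{ji}$ is infinite dimensional and the image of $\alpha_{ij}$ has finite codimension in $k[[x]]$. As $R_j$ is topologically generated by one element, $\alpha_{ij}$ is an isomorphism. In particular $\Lambda_{ij}$ is free of rank one on both sides.

If $\Lambda_{jl}$ is also infinite dimensional, with generator $a'$, then $braa'\ne0$ for all non-zero $r\in R_i$. So $\Lambda_{il}$ is infinite dimensional and $\alpha_{il}=\alpha_{ij}\alpha_{jl}$, where $\alpha_{ii}$ is the identity. We can therefore choose uniformisers $x_i$ of the infinite dimensional rings $R_i$ that correspond to each other under all the $\alpha_{ij}$.

For large $s$, the element $z=\sum_ix_i^s$ annihilates every finite dimensional $\Lambda_{ij}$ from both sides. It is then central, and $\Lambda/z\Lambda$ is finite dimensional. On a brick, $z$ is a nilpotent endomorphism, and hence zero (compare \cite{EJR}). This bounds the Loewy length of the bricks.
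\end{proof}

\begin{proposition}\label{prop:tilt}
Let $\cH$ be a discrete length heart, and let $\cT$ be the torsion class generated by one object $M$. Then $\cH_\cT$ is a length heart.
\end{proposition}

\begin{proof}
Let $Y\in\cH_\cT$, and let $\cS\subseteq\cH$ be the Serre subcategory generated by $M$, $H^0Y$ and $H^1Y$. It contains $\cT$. By the long exact cohomology sequence, all subquotients of $Y$ in $\cH_\cT$ have cohomology in $\cS$.

Take $N$ as in Lemma \ref{lem:bricks}. Our torsion pair restricts to $\mod\Lambda_N$. It is functorially finite there, so it is defined by a two-term silting complex \cite{AIR}. The Euler form with this complex gives a homomorphism $\vartheta\colon K_0(\cS)=K_0(\mod\Lambda_N)\to\Z$ that is positive on the non-zero $\Lambda_N$-modules in $\cT$ and negative on those in $\cT^\perp$.

Every non-zero object of $\cS$ has an endomorphism whose image is a brick. By induction on the length, every object of $\cT$ is filtered by bricks in $\cT$, and likewise for $\cT^\perp\cap\cS$. So the sign conditions on $\vartheta$ hold throughout $\cS$. Thus $-\vartheta$ is additive and takes positive integer values on the non-zero subquotients of $Y$. Hence $Y$ has finite length.
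\end{proof}

\subsection{Invariant $t$-structures modulo tubes}

\begin{proposition}\label{prop:lift}
Let $\cB\subseteq\cD$ be a $\tau$-stable thick subcategory with a length heart $\cH$. Let $\cN\subseteq\cB$ be a sum of tubes that is closed under truncations. Assume that
\begin{equation}\label{eq:high}
H^i(\tau^jY)\in\cN\quad\text{for all }Y\in\cB^{\le0},\ j\in\Z\text{ and }i\ge2.
\end{equation}
Then $\cB$ has a bounded $t$-structure with $\tau$-stable heart.
\end{proposition}

\begin{proof}
Write $\cN=\bigoplus_x\thick\cR_x$ and $\cH_0=\cH\cap\cN$. Let $\cT_0\subseteq\cH$ be the torsion class generated by $\cH_0$, and put $\cF_0=\cT_0^\perp$.

\emph{Step 1: normalising the tubes.}
By Lemma \ref{lem:descent}, there are no morphisms of negative degree in $\cB/\cN$ between objects of $\cH_{\cT_0}$. By Lemma \ref{lem:degree}, for each $x$ the union of the sets $\Delta_{\cR_x}(Y)$ with $Y\in\cH_{\cT_0}$ has at most one element. Replacing $\cR_x$ by a shift, we may assume that this union is contained in $\{0\}$. Put $\Delta(Y)=\bigcup_x\Delta_{\cR_x}(Y)$. Then
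\[\Delta(\cF_0)\subseteq\{0\},\qquad\Delta(\cH)\subseteq\{0,1\},\qquad\Delta(\cB^{\le0})\subseteq[0,\infty).\]
Objects of $\cF_0$ have no non-zero summands in $\cN$. Using \eqref{eq:serre} we obtain
\begin{equation}\label{eq:orth}
F\in\cF_0\ \text{ and }\ 0\notin\Delta(F)\quad\Longrightarrow\quad\Hom(F,\cN)=0=\Hom(\cN,F).
\end{equation}

\emph{Step 2: an invariant $t$-structure on $\cB/\cN$.}
Let $\cT\subseteq\cH$ be the torsion class generated by $\cH_0$ and all $H^1(\tau^jY)$ with $Y\in\cB^{\le0}$ and $j\in\Z$. We claim that $\Delta(\cT)\subseteq\{1\}$. The objects $K\in\cH$ with $0\notin\Delta(K)$ form a torsion class containing $\cH_0$. By \eqref{eq:high} we have $\Delta(t_{\le1}\tau^jY)=\Delta(Y)\subseteq[0,\infty)$. The triangle
\begin{equation}\label{eq:top}
t_{\le0}\tau^jY\to t_{\le1}\tau^jY\to H^1(\tau^jY)[-1]\to(t_{\le0}\tau^jY)[1]
\end{equation}
then gives $0\notin\Delta(H^1(\tau^jY))$. This proves the claim. Since $\cT^\perp\subseteq\cF_0$, we also get $\Delta(\cH_\cT)\subseteq\{0\}$.

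Next we verify $(\dagger)$ for $\cT$. Let $f\colon K\to Z$ be as in that condition, with kernel $F$ and image $I$. Then $I\in\cT$, and $I\ne0$ because $K\notin\cT^\perp$. Every non-zero map from an object of $\cH_0$ to $Z$ is surjective. So $I\ne Z$ would give $I\in\cF_0$, and then $\Hom(I,Z)=0$ by \eqref{eq:orth}, which is absurd. Hence $f$ is surjective, and $\Delta(F)=\Delta(K)$ does not contain $0$. By \eqref{eq:orth} we have $\Ext^1(Z,F)=0$. Thus $F$ is a summand of $K$, and $F=0$.

By Lemma \ref{lem:descent}, the tilt at $\cT$ induces a bounded $t$-structure on $\cB/\cN$. Let $\overline\cH$ be its heart. Let $\cV\subseteq\cB/\cN$ be the closure of the images of all $\tau^j\cB^{\le0}$ under extensions and $[1]$. By \eqref{eq:high} and \eqref{eq:top}, the aisle of the induced $t$-structure contains $\cV$. Conversely, the objects $K\in\cH$ with $K[-1]\in\cV$ form a torsion class. It contains $\cH_0$, and it contains the objects $H^1(\tau^jY)$ by \eqref{eq:top}. So the aisle equals $\cV$, and $\overline\cH$ is $\tau$-stable.

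\emph{Step 3: lifting.}
Call $Y\in\cB$ a \emph{bundle} if it has no non-zero summand in $\cN$ and its image lies in $\overline\cH$. For a bundle $Y$ we have $\Delta(Y)\subseteq\{0\}$, so
\begin{equation}\label{eq:bundle}
\Hom(Y,\cR_x[i])=0\ \text{ for }i\ne0,\qquad\Hom(\cR_x,Y[i])=0\ \text{ for }i\ne1.
\end{equation}
Let $\cA$ be the additive closure of the bundles and the tubes $\cR_x$. It is $\tau$-stable. A morphism of negative degree between bundles vanishes in $\cB/\cN$. It therefore factors through $\cN$, and is zero by \eqref{eq:bundle}. Hence $\Hom(\cA,\cA[i])=0$ for $i<0$, and by \eqref{eq:serre} also for $i\ge2$.

Let $\cC$ consist of the finite direct sums of shifts of objects of $\cA$. It remains to prove that $\cC=\cB$, since then $\cA$ is the heart of a bounded $t$-structure. Note that $\cC$ contains every object whose image lies in a shift of $\overline\cH$.

Consider a map $S[i]\to Y$ or $Y\to S[i]$, where $Y\in\cC$ and $S$ is simple in some $\cR_x$. By \eqref{eq:bundle} we can write $Y=Y'\oplus Y''$ such that the map vanishes on $Y''$ and the image of $Y'$ lies in a single shift of $\overline\cH$. So the cone lies in $\cC$. By the octahedral axiom the same holds with any object of $\cN$ in place of $S[i]$. Thus $\cC$ is closed under isomorphisms in $\cB/\cN$.

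Now let $Y\in\cB$, and use induction on the number of its non-zero cohomology objects in $\cB/\cN$. If there are at least two, take a truncation triangle $Y_1\to Y\to Y_2\to Y_1[1]$ in $\cB/\cN$ with both ends non-zero. After replacing the ends by isomorphic objects, the last map comes from $\cB$. By induction $Y_1,Y_2\in\cC$, and we may discard their summands in $\cN$. All components of the last map then lie in $\Hom(\cA,\cA[i])$ with $i\ge2$, so they vanish. Hence $Y\cong Y_1\oplus Y_2$ in $\cB/\cN$, and $Y\in\cC$.
\end{proof}

\subsection{Induction on the width}

\begin{definition}\label{def:width}
Let $b\ge1$. A $\tau$-stable thick subcategory $\cB\subseteq\cD$ has \emph{width at most $b$} if it has a bounded $t$-structure with length heart, and a $\tau$-stable subcategory $\cU$ closed under extensions and $[1]$, such that:
\begin{enumerate}[\rm(W1)]
\item $\cB^{\le0}\subseteq\cU\subseteq\cB^{\le b}$;
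\item $\Hom(\cU[1],X)=0$ for every homogeneous $X\in\cB^{\ge0}$;
\item there is $G\in\cU$ such that $\Hom(\cU,Y)=0$ whenever $Y\in\cB^{\ge2}$ satisfies $\Hom(G[i],Y)=0$ for all $i\ge0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduce}
Let $A$ be generically homogeneous, and let $\cB$ have width at most $b$, where $b\ge2$. Then there is a $\tau$-stable thick subcategory $\cN\subseteq\cB$ that is closed under truncations, satisfies \eqref{eq:high}, and has width at most $b-1$.
\end{proposition}

\begin{proof}
Let $\cH$ be the heart, and put
\[\cN=\{Y\in\cB\mid\Hom(Y,X[i])=0\text{ for all }i\in\Z\text{ and all homogeneous }X\in\cH\}.\]
This is thick and $\tau$-stable. Let $X\in\cH$ be homogeneous. By \eqref{eq:serre} we have $\Hom(\cH,X[i])=0$ for $i\ne0,1$. So every $Y\in\cB$ gives exact sequences
\[0\to\Hom(H^{i+1}Y,X[1])\to\Hom(Y,X[-i])\to\Hom(H^iY,X)\to0.\]
They show that $\cN$ is closed under truncations. If $Y\in\cU$, the middle term vanishes for $i\ge1$ by (W2), so $H^iY\in\cN$ for $i\ge2$. This gives \eqref{eq:high}, because $\tau^j\cB^{\le0}\subseteq\cU$.

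The length heart $\cH_0=\cH\cap\cN$ of $\cN$ contains no non-zero homogeneous object. Objects of fixed length with composition factors in a fixed finite set form a bounded class in $\cD$. Since $A$ is generically homogeneous, $\cH_0$ is discrete.

Put $\cU'=\cU\cap\cN$ and $G'=t_{\ge2}G$. We have seen that $G'\in\cN$. Also $G'\in\cU$, as it is an extension of $(t_{\le1}G)[1]\in\cB^{\le0}$ by $G$. For $Y\in\cB^{\ge2}$ and $i\ge0$ we have $\Hom(G'[i],Y)=\Hom(G[i],Y)$. So $\cU'$ and $G'$ satisfy (W1)--(W3) in $\cN$, with the same $b$.

We now tilt $\cN$ at the torsion class $\cT\subseteq\cH_0$ generated by $H^bG'$. The new heart is a length heart by Proposition \ref{prop:tilt}. The tilt shrinks $\cN^{\ge0}$, so (W2) and (W3) persist. It remains to check (W1) with $b-1$ in place of $b$.

The objects $K\in\cH_0$ with $K[-1]\in\cU'$ form a torsion class. It contains $H^bG'$, because $(H^bG')[-1]$ is an extension of an object of $\cN^{\le-1}$ by $G'[b-1]$. Hence the new aisle is contained in $\cU'$. On the other hand, let $K\in\cH_0$ satisfy $\Hom(H^bG',K)=0$. Applying (W3) to $K[-b]$ gives $\Hom(H^bY,K)=0$ for all $Y\in\cU'$. Hence $H^bY\in\cT$, which means that $Y$ lies in degrees $\le b-1$ for the new $t$-structure.
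\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homogeneous}]
Let $A$ be twisted $(m,\ell)$-Calabi--Yau.

Suppose first that $m=\ell$ and that $A$ is not of tubular type. We show by induction on $b$ that every $\cB$ of width at most $b$ is a sum of tubes. For $b=1$, condition \eqref{eq:high} holds with $\cN=0$. For $b\ge2$, it holds with the subcategory $\cN$ of Proposition \ref{prop:reduce}, which is a sum of tubes by induction. In both cases Propositions \ref{prop:lift} and \ref{prop:hereditary} apply.

Now give $\cD$ its standard $t$-structure, and let $\cU$ be the closure of all $\tau^j\cD^{\le0}$ under extensions. Since $\tau^\ell$ preserves $\cD^{\le0}$, only $0\le j<\ell$ matter. So (W1) holds for some $b$, (W2) is clear, and (W3) holds with $G=\bigoplus_{j=0}^{\ell-1}\tau^j(A/\rad A)$. Thus $\cD$ is a sum of tubes. This is impossible: the Euler form of a tube is degenerate, while that of $A$ is unimodular.

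Suppose next that $m\ne\ell$. By \eqref{eq:drift} no non-zero object is homogeneous. So every bounded class contains only finitely many indecomposables, that is, $A$ is derived discrete. By \cite{Vo} and \cite[Theorems A and B]{BGS}, a derived discrete algebra of finite global dimension that is not of Dynkin type has non-zero objects $X,Y$ with $\tau^aX\cong X[-r]$ and $\tau^{a'}Y\cong Y[r]$ for some positive integers $a,a',r$. By \eqref{eq:drift} this would give both $m<\ell$ and $m>\ell$. So $A$ is of Dynkin type.
\end{proof}

\section{Traces of nilpotent maps}\label{sec:trace}

This section is devoted to the following result.

\begin{theorem}\label{thm:generic}
If $\operatorname{char}k=0$ and $A$ is twisted $(m,\ell)$-Calabi--Yau with $m\le\ell$, then $A$ is generically homogeneous.
\end{theorem}

\subsection{Cyclic powers}
Here we use homological degrees, and Hochschild homology is taken over $\Fp$ unless another base is indicated. Let $B$ be a dg $\Fp$-algebra and $L$ a dg bimodule. We write $L^n$ for the $n$-th derived tensor power of $L$ over $B$, computed with the two-sided bar construction. Then $\HH(B,L^p)$ is computed by the cyclic bar complex
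\[C^{(p)}(B,L)=\bigoplus_{n_1,\dots,n_p\ge0}L\otimes B[1]^{\otimes n_1}\otimes\cdots\otimes L\otimes B[1]^{\otimes n_p},\]
on which the cyclic group $C_p$ acts by rotation. A cycle $\theta\in L$ of degree zero gives an equivariant chain map
\[\theta^{(p)}\colon\Fp\to C^{(p)}(B,L),\qquad1\mapsto\theta\otimes\cdots\otimes\theta.\]
We give a criterion for this map to vanish in the derived category of $\Fp C_p$, and a criterion for it not to vanish.

\begin{lemma}\label{lem:vanish}
Given $N\ge1$ and $c\ge0$, there is $p_0$ with the following property. If $p\ge p_0$, the cycle $\theta^{\otimes N}$ is a boundary in $L^N$, and $\HH_j(B,L^p)=0$ for $j>c$, then $\theta^{(p)}$ is zero in the derived category of $\Fp C_p$.
\end{lemma}

\begin{proof}
Write $\theta^{\otimes N}=dh$. An \emph{arc} is a set of $N$ consecutive elements of $\Z/p$. Consider the exterior algebra on the set of arcs, placed in degree one, with the differential determined by $da=1$ for each arc $a$. Let $K$ be the subcomplex spanned by the products of pairwise disjoint arcs. Send such a product to the tensor that has $h$ on each of its arcs and $\theta$ in all other positions, with the Koszul sign. This is an equivariant chain map $K\to C^{(p)}(B,L)$ which restricts to $\theta^{(p)}$ on $K_0=\Fp$. It is zero in the derived category once $H_j(K)=0$ for all $j\le c$, since its target has no homology above degree $c$.

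To prove this vanishing, define a contraction $s$ on monomials $w$, by induction on the degree, through
\[s(w)=a_w\wedge(w-s\,dw).\]
Here $a_w$ is any arc disjoint from all arcs that occur in the cycle $w-s\,dw$. The number of these arcs is bounded in terms of the degree of $w$ alone, and each of them meets at most $2N-1$ arcs. So the arcs $a_w$ exist up to degree $c$ when $p$ is large in terms of $N$ and $c$.
\end{proof}

For the second criterion we use the following facts on topological Hochschild homology. The superscript $tC_p$ denotes the Tate construction.

\begin{enumerate}[(T1)]
\item For a ring spectrum $B$ and a bimodule $L$, the group $C_p$ acts on $\THH(B,L^p)$ by rotation, and there is a map
\[\varphi_L\colon\THH(B,L)\to\THH(B,L^p)^{tC_p},\]
natural in the pair $(B,L)$. For $L=B$ it is the cyclotomic Frobenius. Moreover, $\THH$ is invariant under cyclic rotation of a tensor product of bimodules. See \cite{LM} and \cite[Theorems D and E]{KMN}. For a dg $\Fp$-algebra, base change of $\THH(B,L^p)$ along $\THH(\Fp)\to\Fp$ gives $C^{(p)}(B,L)$ with its action.
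\item We have $\pi_*\THH(\Fp)=\Fp[\sigma]$ with $|\sigma|=2$. The class $\sigma$ lifts to the homotopy fixed points of the circle, and the lift maps to zero in $\pi_2\THH(\Fp)^{tC_p}$. The map $\THH(\Fp)\to\HH(\Fp/\Z_p)$ is an isomorphism on $\pi_j$ for $j<2p$. See \cite[Section IV.4]{NS}.
\item If $R$ is a smooth commutative $\Fp$-algebra, the cyclotomic Frobenius $\THH(R)\to\THH(R)^{tC_p}$ is an isomorphism on $\pi_j$ for large $j$. See \cite[Corollary 8.18]{BMS}.
\end{enumerate}

\begin{lemma}\label{lem:nonvanish}
Let $\widetilde R$ be a smooth commutative $\Z_p$-algebra, $\widetilde B$ a dg $\widetilde R$-algebra and $\widetilde L$ a dg module over $\widetilde B\otimes_{\widetilde R}\widetilde B^{\rm op}$. Assume that $\widetilde B$ and $\widetilde L$ are bounded complexes of finitely generated projective $\widetilde R$-modules. Let $R,B,L$ be the reductions modulo $p$. Assume that $L$ is perfect over $B\otimes_RB^{\rm op}$ and that $\HH_j(B,L)=0$ for $|j|\ge p$.

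If a cycle $\theta\in L$ of degree zero has non-zero class in $\HH_0(B,L)$, then $\theta^{(p)}$ is non-zero in the derived category of $\Fp C_p$.
\end{lemma}

\begin{proof}
Put $V=\THH(B,L)$, so that $V/\sigma=\HH(B,L)$.

\emph{Step 1: $V$ is bounded below, and $\varphi_L$ is an isomorphism on $\pi_j$ for large $j$.}
The source of $\varphi_L$ is an exact functor of $L$. So is the target: a triangle $L'\to L\to L''$ gives an equivariant filtration of $\THH(B,L^p)$ whose outer layers come from $L'$ and $L''$, and whose other layers are induced from the trivial group and are killed by the Tate construction. Hence the bimodules satisfying the claim form a thick subcategory, and we may assume $L=B\otimes_RB$.

By cyclic invariance, $\THH(B,L^n)\simeq\THH(R,B^{\otimes_Rn})$ in this case. The inverse equivalence is induced by the map of pairs $(R,B)\to(B,B\otimes_RB)$ with $b\mapsto b\otimes1$. So it suffices to treat the pair $(R,B)$. Since $B$ is a perfect $R$-module, exactness reduces us to $(R,R)$, which is (T3).

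\emph{Step 2: $\sigma$ acts injectively on $\pi_*V$.}
This is the lifting argument of \cite{Ma}. We have $V=\THH(\widetilde B,\widetilde L)\otimes_{\THH(\Z_p)}\THH(\Fp)$. The ring map $\THH(\Z_p)\to\HH(\Fp/\Z_p)$ factors through $\Z_p$, and then through $\Fp$. Hence
\[V\otimes_{\THH(\Fp)}\HH(\Fp/\Z_p)\simeq\HH(B,L)\otimes_{\Fp}\HH(\Fp/\Z_p)\]
is a free module. By (T2), the truncation of $\HH(\Fp/\Z_p)$ to degrees $<2p$ is $\THH(\Fp)/\sigma^p$. So $V/\sigma^p$ is free over this ring, and $\pi_*(V/\sigma^p)\to\pi_*(V/\sigma)$ is surjective.

As $V$ is bounded below and $V/\sigma$ lies in degrees $>-p$, so does $V$. Therefore $\pi_jV\to\pi_j(V/\sigma^p)$ is surjective for $j<p$. For $j\ge p$ we have $\pi_j(V/\sigma)=0$. Thus $\pi_*V\to\pi_*(V/\sigma)$ is surjective, which proves the claim.

\emph{Step 3: conclusion.}
By (T2) there is an equivariant cofibre sequence
\[\THH(B,L^p)[2]\xrightarrow{\sigma}\THH(B,L^p)\to C^{(p)}(B,L),\]
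and its first map becomes zero under the Tate construction. So its second map becomes injective on homotopy groups.

The cycle $\theta$ defines a map of pairs $(\Fp,\Fp)\to(B,L)$. Consider the composite
\[\THH(\Fp)\to V\xrightarrow{\varphi_L}\THH(B,L^p)^{tC_p}\to C^{(p)}(B,L)^{tC_p}.\]
The image of $1$ in $\pi_0V$ is non-zero, because it maps to the class of $\theta$ in $\HH_0(B,L)$. By Steps 1 and 2, the composite is non-zero on $\sigma^e$ for large $e$. By naturality of $\varphi$, it factors through $(\theta^{(p)})^{tC_p}$. Hence $\theta^{(p)}\ne0$.
\end{proof}

\subsection{Kodaira--Spencer classes}
Let $A$ be as in Theorem \ref{thm:generic}. We return to cohomological degrees. Choose a bounded complex $M$ of finitely generated projective bimodules that is quasi-isomorphic to $DA[-1]$, so that $\tau=-\otimes_AM$.

Let $R$ be the coordinate ring of a smooth connected affine curve over $k$, with a derivation $\partial$. Let $P$ be a complex of $A\otimes R$-modules whose underlying graded module is $P_0\otimes R$, where $P_0$ is a finitely generated graded projective $A$-module. Differentiating $d_P^2=0$ shows that
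\[\xi=\partial(d_P)\colon P\to P[1]\]
is a chain map. It represents the Kodaira--Spencer class of the family $P$. Put
\[G=(A\otimes R)\oplus P,\qquad B=\End_{A\otimes R}(G),\qquad L=\Hom_{A\otimes R}(G,G\otimes_AM).\]
Serre duality is a quasi-isomorphism of $B$-bimodules $L\to\Hom_R(B,R)[-1]$. Evaluation at the identity gives a chain map $\Tr\colon L\to R[-1]$ that vanishes on graded commutators. For a chain map $\theta\colon P\to P\otimes_AM$, we write $\theta^N\colon P\to P\otimes_AM^N$ for its $N$-fold iterate.

\begin{proposition}\label{prop:lenzing}
If $\theta^N$ is null-homotopic for some $N$, then $\Tr(\theta\xi)=0$.
\end{proposition}

\begin{proof}
Suppose not. After localising $R$, the element $\Tr(\theta\xi)$ is a unit.

Fix a finite projective bimodule resolution $Q$ of $A$, a homotopy equivalence $M^\ell\simeq Q_\phi[m-\ell]$, and a null-homotopy of $\theta^N$. All our data, including the inverses of $\phi$ and of $\Tr(\theta\xi)$, involve only finitely many elements of $k$. They are therefore defined over a finitely generated subring $k_0\subseteq k$, over which $A$ is free and $R$ is smooth with non-empty one-dimensional fibres. By Cassels' embedding theorem \cite{Ca}, there are ring homomorphisms $k_0\to\Z_p$ for infinitely many primes $p$. We change the base to $\Z_p$, reduce modulo $p$, and keep the same letters for the resulting data over $\Fp$.

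Since $G$ is a perfect generator, the pair $(B,L)$ is Morita equivalent over $R$ to $(A\otimes R,M\otimes R)$. So $L$ is a perfect bimodule, $\theta^{\otimes N}$ is a boundary in $L^N$, and
\[\HH(B,L^n)\simeq\HH(A,M^n)\otimes\HH(R).\]
Write $n=s\ell+r$ with $0\le r<\ell$. Then $M^n$ is quasi-isomorphic to a twist of $M^r[s(m-\ell)]$ by an automorphism. Recall that $m\le\ell$, that $Q$ is bounded, and that $\HH_j(R)=0$ for $j\ne0,1$. It follows that there is a constant $c$, independent of $p$, such that
\[\HH_j(B,L)=0\ \text{ for }|j|>c,\qquad\HH_j(B,L^p)=0\ \text{ for }j>c.\]
For large $p$, Lemmas \ref{lem:vanish} and \ref{lem:nonvanish} now show that the class of $\theta$ in $\HH_0(B,L)$ is zero.

On the other hand, $\partial$ acts on the graded algebra $B$ as an $\Fp$-linear derivation, and $\partial(db)-d(\partial b)=[\xi,b]$ for $b\in B$. So, up to sign, $\xi$ and $\partial$ are the components of arity zero and one of a Hochschild cocycle of degree one. The cap product with this cocycle, followed by $\Tr$, is a linear map
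\[\HH_0(B,L)\to\HH_{-1}(B,L)\to R.\]
It sends the class of $\theta$ to the unit $\pm\Tr(\theta\xi)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Suppose that some bounded class contains infinitely many non-isomorphic indecomposable objects that are not homogeneous. Infinitely many of their minimal projective resolutions have the same underlying graded module $P_0$. The connected group of graded automorphisms of $P_0$ acts on the variety of radical differentials on $P_0$. The differentials that give indecomposable non-homogeneous objects form a stable subset with infinitely many orbits, which is constructible by Chevalley's theorem.

Partition this subset into finitely many smooth irreducible stable locally closed pieces, on each of which the orbits have constant dimension. One piece contains infinitely many orbits, so its dimension exceeds theirs. In this piece choose a smooth connected affine curve $\operatorname{Spec}R$ that is nowhere tangent to the orbits and carries a nowhere vanishing vector field $\partial$. We obtain a family $P$ as above, with fibres $X_y$ at the closed points $y$. Null-homotopic maps $X_y\to X_y[1]$ are tangent to the orbit of $y$. Hence $\xi_y$ is non-zero in $\Hom_\cD(X_y,X_y[1])$ for every $y$.

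Localise $R$ so that $H^*(B)$ is free. Then the class of $\xi$ is not torsion. By Serre duality there is a chain map $\theta\colon P\to P\otimes_AM$ with $\Tr(\theta\xi)\ne0$. For each $y$, the sequence
\[X_y\xrightarrow{\theta_y}\tau X_y\xrightarrow{\tau\theta_y}\tau^2X_y\to\cdots\]
consists of non-isomorphisms between indecomposable objects. Since $\tau^\ell$ is a twist followed by a shift, their minimal projective resolutions have dimension bounded independently of $y$. By the Harada--Sai lemma, applied in the abelian category of complexes, there is an $N$ with $\theta_y^N=0$ in $\cD$ for all $y$.

Localise again, so that $\Hom_{A\otimes R}(P,P\otimes_AM^N)$ has free cohomology. The class of $\theta^N$ vanishes at every closed point, and hence is zero. This contradicts Proposition \ref{prop:lenzing}.
\end{proof}

\section{Calabi--Yau dimension and representation type}\label{sec:main}

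\subsection{Relation with trivial extensions}
We can now prove the results stated in the introduction.

\begin{theorem}\label{thm:main}
Let $A$ be twisted $(m,\ell)$-Calabi--Yau. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $T(A)$ is not wild.
\item $A$ is generically homogeneous.
\item $A$ is of Dynkin type or of tubular type.
\end{enumerate}
They imply $m\le\ell$, and the converse holds if $\operatorname{char}k=0$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) We may assume that $A\ne k$. Then $m>0$, since the global dimension of $A$ is at most $m$ whenever $\ell\ge2$ \cite[Proposition 3.16]{CIM}. By \cite{Ha}, $\cD$ is the stable category of graded $T(A)$-modules, and the degree shifts correspond to the powers of $\nu[1]$. The members of a bounded class are built from a bounded number of objects taken from a finite set. So they correspond to graded modules of bounded dimension, supported in a bounded range of degrees.

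Forgetting the grading preserves indecomposability, commutes with $\tau$, and identifies two indecomposables only if they differ by a degree shift \cite{GG}. By Drozd's dichotomy and \cite[Theorem D]{CB}, all but finitely many indecomposable $T(A)$-modules of each dimension are fixed by $\tau$. So all but finitely many indecomposables $X$ in a bounded class satisfy $\tau X\cong\nu^jX[j]$ for some integer $j$. Then \eqref{eq:drift} gives $(1-j)m=(1+j)\ell$. As $m$ and $\ell$ are positive, $j=0$.

(2)$\Rightarrow$(3) This is Theorem \ref{thm:homogeneous}.

(3)$\Rightarrow$(1) In Dynkin type, $T(A)$ is representation-finite \cite{AHR}. The trivial extension of a tubular canonical algebra is tame and representation-infinite \cite{NS}. Derived equivalent algebras have stably equivalent trivial extensions \cite{Ri}, and stable equivalences preserve the representation type \cite{Kr}.

Finally, (3) implies $m\le\ell$ by the dimensions recalled in the introduction. In characteristic zero, $m\le\ell$ implies (2) by Theorem \ref{thm:generic}.
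\end{proof}

Dynkin type gives dimension less than one and tubular type gives dimension one, in both cases without twist. So we obtain the following statement, which contains Theorem \ref{thm:intro1}.

\begin{corollary}\label{cor:trichotomy}
Assume that $\operatorname{char}k=0$, and let $A$ be twisted $(m,\ell)$-Calabi--Yau.
\begin{enumerate}[\rm(1)]
\item $m<\ell$ if and only if $A$ is of Dynkin type, if and only if $T(A)$ is representation-finite.
\item $m=\ell$ if and only if $A$ is of tubular type, if and only if $T(A)$ is tame and representation-infinite.
\item $m>\ell$ if and only if $T(A)$ is wild.
\end{enumerate}
In cases {\rm(1)} and {\rm(2)}, $A$ is fractionally Calabi--Yau.
\end{corollary}

Herschend and Iyama \cite{HI} asked whether the twist can always be removed. The corresponding statement for arbitrary twisted periodic algebras is false \cite{En}. Corollary \ref{cor:trichotomy} answers their question positively in characteristic zero and dimension at most one, and Theorem \ref{thm:main} does so in every characteristic when $T(A)$ is not wild. In the same cases the quiver of $A$ is acyclic, as \cite[Conjecture 3.11]{CIM} predicts, because $A$ is piecewise hereditary \cite{HRS2}.

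\subsection{Relation with higher Auslander algebras}

\begin{corollary}\label{cor:replicated}
Assume that $\operatorname{char}k=0$. Then $A$ is of Dynkin type, respectively tubular type, if and only if there is an $i\ge1$ such that $A^{(i)}$ is a higher Auslander algebra of global dimension at most $2i$, respectively equal to $2i+1$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{CIM}, for $i\ge1$ and $m\ge0$, the algebra $A^{(i)}$ is a higher Auslander algebra of global dimension $i+m$ if and only if $A$ is twisted $(m,i+1)$-Calabi--Yau. The global dimension of $A^{(i)}$ is always at least $i$ \cite[Section 2]{CIM}. Now apply Corollary \ref{cor:trichotomy}.
\end{proof}

\begin{corollary}
Assume that $\operatorname{char}k=0$. Let $A$ be $d$-representation-finite, of global dimension at most $d$. Let $a$ be the number of simple modules and $b$ the number of indecomposable summands of the basic $d$-cluster tilting module. Then $A$ is of Dynkin type if $d(b-a)<b$, and of tubular type if $d(b-a)=b$. In all other cases $T(A)$ is wild.
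\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{HI}, $A$ is twisted fractionally Calabi--Yau of dimension $d(b-a)/b$.
\end{proof}

\section{Examples}\label{sec:examples}

In dimension one, the number of simple modules determines the weights. This often identifies a derived category without any tilting complex being written down.

\begin{example}
Let $\operatorname{char}k=0$. A path algebra of type $A_n$ has Calabi--Yau dimension $(n-1)/(n+1)$, and dimensions add under tensor products \cite{HI}. Hence
\[kA_2\otimes kA_2\otimes kA_2,\qquad kA_3\otimes kA_3,\qquad kA_2\otimes kA_5\]
have dimension one. They have $8$, $9$ and $10$ simple modules. Theorem \ref{thm:intro1} thus recovers the known fact that they are of tubular type $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, respectively.
\end{example}

\begin{example}
The incidence algebra of the $n$-th Tamari lattice is $(n(n-1),2n+2)$-Calabi--Yau \cite{Ro}. For $n\ge4$ its dimension exceeds one. By Theorem \ref{thm:main}, its trivial extension is then wild in every characteristic.
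\end{example}

\begin{example}
Finite global dimension cannot be weakened to the Iwanaga--Gorenstein condition used in \cite{CIM}. If $C$ is a tubular canonical algebra and $S$ is any symmetric algebra, then the perfect derived category of $C\otimes S$ is fractionally Calabi--Yau of dimension one, and $S$ may be wild.
\end{example}

The characteristic enters only in Section \ref{sec:trace}, where we need lifts to $\Z_p$ for arbitrarily large $p$. Our argument leaves the following case open.

\begin{problem}
Let $\operatorname{char}k>0$, and let $A$ be twisted $(m,\ell)$-Calabi--Yau with $m\le\ell$. Is $A$ generically homogeneous? By Theorem \ref{thm:main}, a positive answer would extend Corollary \ref{cor:trichotomy} to all characteristics.
\end{problem}

\end{document}
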